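# The threshold between blow-up and stability for solitons of nonlocal nonlinear Schrödinger-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlocal integrable equations have solitons but no positive conserved energy, so their stability does not follow from the usual arguments. We describe the nonlinear evolution of arbitrary small perturbations of the soliton of the space shifted nonlocal nonlinear Schrödinger equation. One real analytic functional $\Delta$ of the initial data decides the outcome. For $L^2$ perturbations of size $\varepsilon$ we obtain the sharp lifespan $1/\varepsilon$, and for $|\Delta|\ge C\varepsilon^4$ we find the blow-up times and a universal blow-up profile. For perturbations small in $L^1\cap L^2$, the solution is global if and only if $\Delta=0$. On this hypersurface the soliton is asymptotically stable in $L^\infty$ under weighted perturbations, although the $L^2$ norm generically grows like a power of time. The same functional separates stability from exponential growth for the nonlocal modified Korteweg–de Vries equation.

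## 1. Introduction

Solitons are useful in physics because they survive disturbances. For the nonlinear Schrödinger (NLS) equation this can be deduced from conservation of mass and energy. Ablowitz and Musslimani [2] discovered the integrable nonlocal equation

$$iq_t+q_{xx}+2q^2q^\sharp=0,\qquad q^\sharp(x,t)=\overline{q(-x,t)},\tag{1}$$

and later its reverse space-time and shifted relatives [3,4], including a nonlocal modified Korteweg–de Vries (mKdV) equation. Their conserved quantities have no sign.

Following Cen et al. [5], Sreelakshmi et al. [1] found particular solutions of four linearized nonlocal equations and concluded that the underlying waves are stable. Other perturbations behave differently. Genoud [6] gave explicit blow-up solutions of (1) that start arbitrarily near the sech soliton. Takaoka and Tamaki [7] showed that a special class of $H^1$ perturbations of size $\varepsilon$ stays close to it up to time $c\log(1/\varepsilon)$. Rybalko and Shepelsky [8] continued solutions near solitons past their singularities, which they described implicitly through a Riemann–Hilbert problem. Small localized solutions are global [8–10], and long-time asymptotics along rays are given in [11–13]. To our knowledge, these works do not determine which perturbations of the soliton blow up.

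This paper answers that question. The Lax operator has two eigenvalues $i\eta_1$ and $-i\eta_2$ near $\pm i/2$, and the deciding quantity is $\Delta=\eta_1-\eta_2$. Theorem 1 gives the lifespan and the blow-up profile, Theorem 2 the exact criterion for global existence, and Theorem 3 the sharp asymptotics of the global solutions. The perturbations considered in Theorem 1 of [1] turn out to satisfy $\Delta=0$, so they are stable in the nonlinear sense but are exceptional.

We remove the soliton by a Darboux transformation, an idea used for the local NLS equation by Mizumachi and Pelinovsky [14] and by Cuccagna and Pelinovsky [15]. The remaining radiation is controlled by the Marchenko equations and by analytic continuation from the local equation. We treat two of the four equations of [1].

Section 2 concerns the space shifted nonlocal NLS equation and Section 3 the nonlocal mKdV equation. Section 4 summarizes the results and their limits.

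## 2. The space shifted nonlocal NLS equation

The equation $iq_t-q_{xx}-2q^2\,\overline{q(k-x,t)}=0$ has the soliton $\mu e^{-i\mu^2t}\operatorname{csch}(\mu(x-k/2)-i\theta)$, which is regular when $\theta\notin\pi\mathbb Z$. Measuring $x$ from $k/2$ and reversing time gives (1). After scaling and a change of sign, the soliton is $e^{it}Q$ with

$$Q(x)=\operatorname{csch}(x-i\theta),\qquad 0<\theta<\pi,\qquad Q^\sharp=-Q.$$

For $\theta=\pi/2$ this is $i\operatorname{sech}x$. We take data $q_0=Q+h$, with $h$ in one of the spaces

$$L^2\ \supset\ Y=L^1\cap L^2\ \supset\ \Sigma=\{f:\ f,f',xf\in L^2\}.$$

Throughout, $\varepsilon>0$ is sufficiently small and $\langle x\rangle=1+|x|$. Constants depend only on $\theta$ unless stated otherwise.

Equation (1) is the reduction $v=u^\sharp$ of the system

$$iu_t+u_{xx}+2u^2v=0,\qquad iv_t-v_{xx}-2v^2u=0.\tag{2}$$

The usual Strichartz argument [16] gives a unique local solution in $C_tL^2\cap L^4_tL^\infty$. It depends holomorphically on the data and preserves $\Sigma$ and the Schwartz class. It can be continued while its $L^2$ norm stays bounded. Data of $L^2$ size $\varepsilon$ keep size $O(\varepsilon)$ for $|t|\le c\varepsilon^{-4}$.

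The Lax pair of (2) is

$$\psi_x=\begin{pmatrix}-i\lambda&u\\-v&i\lambda\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-2i\lambda^2+iuv&2\lambda u+iu_x\\-2\lambda v+iv_x&2i\lambda^2-iuv\end{pmatrix}\psi.\tag{3}$$

If $v=u^\sharp$, the map $S\psi=(\psi_2^\sharp,\psi_1^\sharp)$ sends solutions at $\lambda$ to solutions at $-\bar\lambda$.

### 2.1 Soliton solution

Let $\eta_1,\eta_2\in[1/4,1]$. The Jost solutions of the $x$-equation that decay at $-\infty$ are $e^{\eta_1x}n\,(1,w)$ at $\lambda=i\eta_1$ and $e^{\eta_2x}m\,(z,1)$ at $\lambda=-i\eta_2$, where

$$\begin{aligned}w'&=-2\eta_1w-v-uw^2,& n&=\exp\int_{-\infty}^xuw,\\ z'&=-2\eta_2z+u+vz^2,& m&=\exp\Big(-\int_{-\infty}^xvz\Big).\end{aligned}\tag{4}$$

On a left half-line where $(u,v)$ is small in $L^2$, contraction gives $w,z\in H^1$ of comparable size. The linear equation then continues the Jost solutions to $\mathbb R$. They depend continuously on $(u,v)\in L^2$, locally uniformly in $x$. In particular, $\|(u,v)\|_{L^2}\lesssim\varepsilon$ implies

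$$|w|+|z|+|n-1|+|m-1|\lesssim\varepsilon\quad\text{on }\mathbb R.\tag{5}$$

Put $\sigma=\eta_1+\eta_2$ and $\Delta=\eta_1-\eta_2$. Suppose $\psi,\chi$ solve (3) at $i\eta_1,-i\eta_2$, and let $D=\psi_1\chi_2-\psi_2\chi_1$. The classical Darboux transformation [17] gives a new solution of (2) wherever $D\neq0$:

$$q=u-2\sigma\frac{\psi_1\chi_1}{D},\qquad r=v+2\sigma\frac{\psi_2\chi_2}{D}.\tag{6}$$

From (3), $D_x=\sigma(\psi_1\chi_2+\psi_2\chi_1)$. If $v=u^\sharp$ and $\psi,\chi$ are $S$-invariant, then $D^\sharp=-D$ and $r=q^\sharp$.

Under (5), the $S$-invariant solutions are the real multiples of

$$\psi=n(1,w)e^{\varphi_1}+n^\sharp(w^\sharp,1)e^{-\varphi_1},\qquad
\chi=m^\sharp(1,z^\sharp)e^{\varphi_2}+m(z,1)e^{-\varphi_2},\tag{7}$$

where $\varphi_1=\eta_1x+2i\eta_1^2t+i\alpha$, $\varphi_2=-\eta_2x+2i\eta_2^2t+i\beta$ and $\alpha,\beta\in\mathbb R$. Write

$$p=\varphi_1+\varphi_2,\qquad s=\varphi_1-\varphi_2=\sigma x-i\Theta(t),\qquad \Theta(t)=\beta-\alpha-2\sigma\Delta t.$$

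For $u=0$, formula (6) gives the exact solution $q_*=-\sigma e^{p}\operatorname{csch}s$. It equals $e^{it}Q$ when $\eta_1=\eta_2=\frac12$, $\alpha=\frac{\pi-\theta}2$ and $\beta=\frac{\pi+\theta}2$. In general, with $\omega=|w|+|w^\sharp|+|z|+|z^\sharp|$,

$$D=nm\,e^s-n^\sharp m^\sharp e^{-s}+O(\omega\cosh\sigma x),\qquad
\psi_1\chi_1=nm^\sharp e^p+O(\omega\cosh\sigma x).\tag{8}$$

**Lemma 1.** *Let $u$ solve (1) and satisfy (5) on a time interval, with $\eta_j=\frac12+O(\varepsilon)$. Then (6)–(7) defines a solution of (1) on every subinterval where $D$ has no zero. If $d=|\sin\Theta(t)|\ge C\varepsilon$, then $D(\cdot,t)$ has no zero and*

$$|q-u-q_*|\lesssim d^{-2}\big(\omega+\varepsilon e^{-|x|/2}\big).\tag{9}$$

*For $|x|\ge1$ this holds at all times with $d$ replaced by $1$.*

**Proof.** We have $|\sinh s|^2=\sinh^2\sigma x+\sin^2\Theta\ge d^2\cosh^2\sigma x$. Hence (8) gives $|D|\gtrsim d\cosh\sigma x$, and (9) follows. For $|x|\ge1$, use $|\sinh s|\gtrsim\cosh\sigma x$ instead.

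By (4) and (5), $\|\omega\|_{L^2}\lesssim\|u\|_{L^2}$. So $q-u$ is bounded in $L^2\cap L^\infty$ on compact time intervals free of zeros of $D$.

Approximate $u$ by Schwartz solutions. The vectors (7) converge locally uniformly, so $q$ solves (1) in distributions. Since $q\in L^\infty_tL^2\cap L^4_tL^\infty$, its nonlinearity lies in $L^1_tL^2$. Thus $q$ is the unique solution described above. ∎

Every datum near $Q$ arises in this way.

**Lemma 2.** *Let $X$ be $L^2$, $Y$ or $\Sigma$, and let $\|h\|_X\le\varepsilon$. Then $q_0=Q+h$ is given by (6)–(7) at $t=0$, with $u=u_0$ and*

$$\|u_0\|_X+\big|\eta_1-\tfrac12\big|+\big|\eta_2-\tfrac12\big|+\big|\alpha-\tfrac{\pi-\theta}2\big|+\big|\beta-\tfrac{\pi+\theta}2\big|\lesssim\varepsilon.$$

*The quantities $u_0,\eta_1,\eta_2$ are real analytic in $h$, and*

$$\Delta=\operatorname{Re}\int_{\mathbb R}Q'h\,dx+O(\|h\|_{L^2}^2).\tag{10}$$

**Proof.** Consider (4) on $\mathbb R_-$ with $(u,v)$ replaced by $(q_0,q_0^\sharp)$, and call its solutions $\hat w,\hat z$. Put $y=x-i\theta$. For $h=0$ and $\eta_j=\frac12$ we have $\hat w=\hat z=-e^y$.

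Both equations linearize to the operator $E^{-1}\partial_xE$, where $E=e^{-y}Q^2$ and $|E|\asymp e^x$ on $\mathbb R_-$. This operator is an isomorphism from the Banach algebra $X^1=\{f:f,f'\in X(\mathbb R_-)\}$ onto $X(\mathbb R_-)$, with inverse $f\mapsto E^{-1}\int_{-\infty}^xEf$. By the implicit function theorem, $\hat w,\hat z\in X^1$ depend analytically on $(\eta_j,h)$.

The first variation of $\hat w$ satisfies $(E\,\delta\hat w)'=Q^2(2\delta\eta_1-e^{-y}h^\sharp-e^yh)$. The right side is $\sharp$-invariant, and $\int Q^2=-2$. Integration gives

$$\delta\log|\hat w(0)|=-\sin^2\theta\,\Big(2\delta\eta_1+\operatorname{Re}\int Q^2e^yh\Big).$$

Replacing $h$ by $-h^\sharp$ gives

$$\delta\log|\hat z(0)|=-\sin^2\theta\,\Big(2\delta\eta_2-\operatorname{Re}\int Q^2e^{-y}h\Big).$$

Therefore the conditions $|\hat w(0)|=|\hat z(0)|=1$ determine $\eta_1,\eta_2$ analytically. Since $Q'=-Q^2\cosh y$, we obtain (10).

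Let $f,g$ solve the $x$-equation for $q_0$ at $i\eta_1,-i\eta_2$, with $f\parallel(1,\hat w)$ and $g\parallel(\hat z,1)$ on $\mathbb R_-$. We can choose their phases so that $f_2(0)=\overline{f_1(0)}$ and $g_2(0)=\overline{g_1(0)}$. Uniqueness for the ODE then gives $Sf=f$ and $Sg=g$, so $f,g$ are eigenfunctions.

On $\mathbb R_-$ the function $1-\hat w\hat z$ is close to $1-e^{2y}$, which is bounded away from zero. Hence $\hat D=\det(f,g)=-\hat D^\sharp$ has no zero on $\mathbb R$. Apply (6) to $q_0$ with the vectors $f,g$, and call the result $u_0$. On $\mathbb R_-$,

$$u_0=q_0-\frac{2\sigma\hat z}{1-\hat w\hat z},\qquad u_0^\sharp=q_0^\sharp+\frac{2\sigma\hat w}{1-\hat w\hat z}.\tag{11}$$

Both expressions are analytic in $h$ with values in $X(\mathbb R_-)$, and both vanish at $h=0$. Also $u_0-q_0$ is continuous at $0$. Thus $\|u_0\|_X\lesssim\varepsilon$.

Differentiation shows that $\psi=ig/\hat D$ and $\chi=if/\hat D$ solve the $x$-equation for $u_0$ at $i\eta_1$ and $-i\eta_2$. They are $S$-invariant, their determinant is $1/\hat D$, and (6) returns $q_0$. Up to real factors, which do not affect (6), they have the form (7). Evaluating at $x=0$ gives $e^{2i\alpha}=\hat z(0)+O(\varepsilon)$ and $e^{-2i\beta}=\hat w(0)+O(\varepsilon)$, which fixes $\alpha,\beta$ as claimed. ∎

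### 2.2 The radiation

We need small solutions of (2) without any relation between $u$ and $v$. The next lemma is a variant of the small-data results in [8–10].

**Lemma 3.** *If $\|(u_0,v_0)\|_Y\le\varepsilon$, the solution of (2) is global, satisfies (5) for all $t$, and obeys $\|u(t)\|_{L^2+L^\infty}\lesssim\varepsilon$. If $\|(u_0,v_0)\|_\Sigma\le\varepsilon$, then also $\|u(t)\|_\Sigma\lesssim\varepsilon\langle t\rangle^2$.*

**Proof.** By density it suffices to prove a priori bounds for Schwartz solutions. Let $\Phi^\pm$ be the Jost matrices normalized at $\pm\infty$. Define the scattering coefficients by

$$\Phi_1^-=a\Phi_1^++b\Phi_2^+,\qquad \Phi_2^-=\tilde b\Phi_1^++\tilde a\Phi_2^+.$$

The Neumann series for $a-1$ (even $j$) and $b$ (odd $j$) have the terms

$$\pm\int_{y_1<\dots<y_j}v_0(y_1)u_0(y_2)v_0(y_3)\cdots\,e^{-2i\lambda(y_1-y_2+y_3-\cdots)}\,dy,$$

and similarly for $\tilde a,\tilde b$. Each term is the Fourier transform of a function dominated by a convolution of the moduli of its factors, some of them reflected. By Young's inequality it is $O((C\varepsilon)^j)$ in $L^2\cap L^\infty$. The supremum bound for $a-1$ and $\tilde a-1$ extends to their half-planes, so $a$ and $\tilde a$ have no zeros.

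In the $\Sigma$ case, a derivative in $\lambda$ puts a weight on one factor. Translating both potentials shows that multiplying an odd term by $2i\lambda$ puts a derivative on one factor. Thus $\rho=b/a$ and $\tilde\rho=\tilde b/\tilde a$ are $O(\varepsilon)$ in $L^2\cap L^\infty$, and also in $\Sigma$ in the second case.

We use the classical inverse scattering formulas [18]. The functions $a,\tilde a$ are conserved. Put

$$F(y,t)=\frac1{2\pi}\int\rho\, e^{i\lambda y+4i\lambda^2t}d\lambda,\qquad \tilde F(y,t)=\frac1{2\pi}\int\tilde\rho\, e^{-i\lambda y-4i\lambda^2t}d\lambda.$$

Let $F_x(y)=F(2x+y)$ for $y>0$, and let $H_x$ be the operator on $L^2(\mathbb R_+)$ with kernel $F(2x+y+y')$. Define $\tilde F_x,\tilde H_x$ likewise. With their exponential factors removed, the right Jost columns are $e_1+\int_0^\infty\tilde Ke^{-i\lambda y}dy$ and $e_2+\int_0^\infty Ke^{i\lambda y}dy$, where

$$\tilde K+F_xe_2+H_xK=0,\qquad K+\tilde F_xe_1+\tilde H_x\tilde K=0,\qquad u(x)=-2K_1(0).$$

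We have $\|H_x\|\le\|\rho\|_\infty\lesssim\varepsilon$ for all $x,t$, and likewise for $\tilde H_x$. Therefore

$$\|K\|_{L^2}+\|\tilde K\|_{L^2}\lesssim\ell(x):=\|F_x\|_{L^2}+\|\tilde F_x\|_{L^2}\lesssim\varepsilon.$$

So the right Jost columns at $i\eta_1$ and $-i\eta_2$ are within $O(\varepsilon)$ of unit vectors. Reflecting $x$ gives (5).

With $R_x=(I-\tilde H_xH_x)^{-1}$ and the bilinear pairing on $L^2(\mathbb R_+)$,

$$u=2\tilde F(2x)+2\langle H_x\tilde F_x,R_x\tilde F_x\rangle,\qquad |u-2\tilde F(2x)|\lesssim\varepsilon\ell^2.\tag{12}$$

The same holds for $v$, with $F,\tilde F$ exchanged and a change of sign. Since $\tilde F(2x,t)$ is a free Schrödinger wave, (12) gives the $L^2+L^\infty$ bound. With the Strichartz estimate it also gives $\int_{-T}^T\|(u,v)\|_\infty^2dt\lesssim\varepsilon^2\langle T\rangle$. Gronwall's inequality then bounds the $L^2$ norm on finite intervals, so the solution is global.

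In the $\Sigma$ case, $F,\tilde F$ are $O(\varepsilon)$ in $H^1$ and $O(\varepsilon\langle t\rangle)$ in $\Sigma$. Hence $\ell(x)\lesssim\varepsilon\langle t\rangle/\langle x\rangle$ for $x\ge0$. Differentiate (12), using

$$\partial_x(\tilde H_xH_x)=-2\tilde F_x\otimes F_x,\qquad \partial_x(H_x\tilde F_x)=-2\tilde F(2x)F_x.$$

This gives

$$|u_x-4\tilde F'(2x)|\lesssim\varepsilon\ell.\tag{13}$$

Estimates (12) and (13) prove the $\Sigma$ bound on $\mathbb R_+$, and reflection proves it on $\mathbb R_-$. ∎

We now lower the exponent. Put $J=x+2it\partial_x$ and $\kappa=1/100$.

**Lemma 4.** *If $u$ solves (1) and $\|u_0\|_\Sigma\lesssim\varepsilon$, then $\|u(t)\|_{L^2}+\|Ju(t)\|_{L^2}\lesssim\varepsilon\langle t\rangle^\kappa$.*

**Proof.** Let $v_0=u_0^\sharp$, $f=(u_0+\bar v_0)/2$ and $g=(u_0-\bar v_0)/(2i)$. Solve (2) with data $(f+\zeta g,\ \bar f+\zeta\bar g)$ for $|\zeta|\le1000$. Our solution is the one with $\zeta=i$.

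For fixed $t$, the map $G(\zeta)=(u,Ju)(t)\in L^2\times L^2$ is holomorphic. Lemma 3 gives $\|G(\zeta)\|\lesssim\varepsilon\langle t\rangle^3$.

For real $\zeta$ we have $v=\bar u$, so $u$ solves the local cubic NLS equation. Its solutions with $\Sigma$ data of small size $\delta$ satisfy $\|u\|_{L^2}+\|Ju\|_{L^2}\lesssim\delta\langle t\rangle^{C\delta^2}$ [19,20]. Hence $\|G(\zeta)\|\lesssim\varepsilon\langle t\rangle^{C\varepsilon^2}$ on the real diameter.

The function $\log\|G\|$ is subharmonic on the upper half-disc. Seen from $i$, the semicircle has harmonic measure $\frac4\pi\arctan\frac1{1000}<\frac1{750}$. The two-constants theorem yields $\|G(i)\|\lesssim\varepsilon\langle t\rangle^{C\varepsilon^2+1/250}$. ∎

The form of the asymptotics below is known along rays [11–13]. We need it uniformly in $x$ and in $L^2$, and we adapt the method of Hayashi and Naumkin [19]. For $t\ge1$ write $\xi=x/2t$ and $u=(2t)^{-1/2}e^{ix^2/4t}A(\xi,t)$.

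**Lemma 5.** *Under the assumptions of Lemma 4, there is a continuous $W$ with $\|W\|_{L^2\cap L^\infty}\lesssim\varepsilon$ such that*

$$\|A-Wt^{iP}\|_{L^2\cap L^\infty}\lesssim\varepsilon t^{-1/5},\qquad P(\xi):=WW^\sharp(\xi)=-\frac1{2\pi}\log(a\tilde a)(-\xi/2).\tag{14}$$

*Moreover, $\|\omega\|_\infty\lesssim\|u\|_\infty$ and*

$$\Big\|w+\frac{v}{2\eta_1-i\xi}\Big\|_{H^1}+\Big\|z-\frac{u}{2\eta_2+i\xi}\Big\|_{H^1}\lesssim\varepsilon t^{-1+3\kappa}.\tag{15}$$

*Finally, there are constants $n_+,m_+=1+O(\varepsilon^2)$ with*

$$|n-n_+|+|m-m_+|\lesssim\varepsilon^2\big(t^{-1/2}+|x|/t\big).\tag{16}$$

**Proof.** Put $B=A^\sharp$. Lemma 4 says that $\|A\|_{H^1}\lesssim\varepsilon t^\kappa$. Equation (1) becomes $iA_t+A''/(4t^2)+A^2B/t=0$, so

$$\partial_t(AB)=\frac{i}{4t^2}(A'B-AB')'.$$

For $t\le t'\le2t$ it follows that $AB(t)-AB(t')=\Pi'$, where $\|\Pi\|_{L^2}\lesssim\varepsilon^2t^{-1+2\kappa}$ and $\|\Pi''\|_{L^2}\lesssim\varepsilon^2t^{2\kappa}$. Interpolate and sum over dyadic times. We obtain a continuous $P$ with $\|P\|_{L^2\cap L^\infty}\lesssim\varepsilon^2$ and

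$$AB=P+G',\qquad \|G\|_\infty\lesssim\varepsilon^2t^{-3/4+2\kappa},\qquad \|G'\|_{L^2\cap L^\infty}\lesssim\varepsilon^2t^{-1/4+2\kappa}.\tag{17}$$

Let $\tilde A=e^{i\partial_\xi^2/4t}A$. The operator $e^{i\partial_\xi^2/4t}-1$ maps $H^1$ to $L^2\cap L^\infty$ with norm $O(t^{-1/4})$. Hence, in $L^2\cap L^\infty$,

$$\tilde A_t=it^{-1}e^{i\partial_\xi^2/4t}(A^2B)=it^{-1}P\tilde A+O(\varepsilon t^{-5/4+3\kappa}).$$

Since $|t^{\pm iP}|\le t^\kappa$, the function $t^{-iP}\tilde A$ converges to a limit $W$, and the estimate in (14) follows. As $P^\sharp=P$, letting $t\to\infty$ in $AB$ gives $P=WW^\sharp$.

Equations (4) and (5) give $\|\omega\|_\infty\lesssim\|u\|_\infty\lesssim\varepsilon t^{-1/2+\kappa}$. Since $(\partial_x-i\xi)u=Ju/(2it)$,

$$(\partial_x+2\eta_2)\Big(z-\frac u{2\eta_2+i\xi}\Big)=vz^2-\frac{Ju}{2it(2\eta_2+i\xi)}+\frac{iu}{2t(2\eta_2+i\xi)^2}.$$

The right side is $O(\varepsilon t^{-1+3\kappa})$ in $L^2$. This proves (15) for $z$, and $w$ is treated in the same way.

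Insert (15) and (17) in (4) and integrate $G'$ by parts. Uniformly in $x$, with errors $O(\varepsilon^2t^{-3/4+2\kappa})$,

$$\log n\simeq-\int_{-\infty}^{x/2t}\frac{P\,d\xi}{2\eta_1-i\xi},\qquad \log m\simeq-\int_{-\infty}^{x/2t}\frac{P\,d\xi}{2\eta_2+i\xi}.$$

Setting the upper limits to $0$ defines $n_+,m_+$ and proves (16).

As $x\to\infty$, $n$ and $m$ tend to the conserved values $a(i\eta_1)$ and $\tilde a(-i\eta_2)$. Let $t\to\infty$ and continue analytically in $\eta_1,\eta_2$. Then $\frac1i\int\frac{P\,d\xi}{\xi+2\lambda}$ equals $\log a$ in the upper half-plane and $-\log\tilde a$ in the lower one. The Plemelj formula gives the expression for $P$ in (14). ∎

### 2.3 Stability of the solution

From now on, $q$ solves (1) with $q(0)=Q+h$. The quantities $u_0$, $\Delta$, $\sigma$ and $q_*$ come from Lemma 2, and $u$ solves (1) with data $u_0$.

**Theorem 1.** *Let $\|h\|_{L^2}\le\varepsilon$.*

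*(a) The solution exists for $|t|\le c\min(|\Delta|^{-1},\varepsilon^{-4})$, and $\|q-q_*\|_{L^2}\lesssim\varepsilon$ there. In particular its lifespan is at least $c'/\varepsilon$.*

*(b) If $|\Delta|\ge C\varepsilon^4$, it blows up in both time directions, at the times*

$$\frac{\theta+O(\varepsilon)}{2\Delta}\qquad\text{and}\qquad\frac{\theta-\pi+O(\varepsilon)}{2\Delta}.\tag{18}$$

*(c) As $t$ approaches either time in (b), there are real functions $\gamma(t)$ and $\nu(t)$, with $\nu(t)\to0$, such that*

$$q(x,t)-\frac{e^{i\gamma(t)}}{x-i\nu(t)}$$

*stays bounded in $L^2$. In particular $\|q(t)\|_{L^2}^2\sim\pi/|\nu(t)|$.*

**Proof.** For $|t|\le c\varepsilon^{-4}$ we have $\|u\|_{L^2}\lesssim\varepsilon$, so (5) and Lemma 1 apply. On the interval in (a), $\sin\Theta\gtrsim1$. Thus (a) follows from (9) and $|\Delta|\lesssim\varepsilon$.

In case (b), the linear function $\Theta(t)$ passes both $0$ and $\pi$ well within $|t|\le c\varepsilon^{-4}$. Since $D^\sharp=-D$, the value $D(0,t)$ is purely imaginary. By (8) it equals $-2i\sin\Theta+O(\varepsilon)$, so it changes sign while $\Theta$ is within $O(\varepsilon)$ of $0$, and again near $\pi$.

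Outside these two time windows $D$ has no zero, by Lemma 1. Inside a window it has no zero with $|x|\ge1$. For $|x|\le1$ we have $D_x=\pm2\sigma\cosh\sigma x+O(\varepsilon)$, with a fixed sign, and so

$$|\operatorname{Re}D(x,t)|\ge|x|.$$

Hence $D$ can vanish only at $x=0$. In each time direction, $q$ exists up to the first zero $T$ of $D(0,t)$, and $T$ has the form (18). It remains to prove (c), which shows that $T$ is a blow-up time.

The number $D_x(0,t)$ is real. Define the real number $\nu$ by $D(0,t)=-i\nu D_x(0,t)$. Then $\nu\to0$ as $t\to T$, and $|D|\gtrsim|x|+|\nu|$ on $[-1,1]$.

By (3), the functions $G=-2\sigma\psi_1\chi_1$ and $D_x$ stay bounded in $H^1(-1,1)$. Hardy's inequality therefore bounds

$$\frac{G(x)-G(0)}{x}\qquad\text{and}\qquad\frac{D(x)-D_x(0)(x-i\nu)}{x^2}$$

in $L^2(-1,1)$. Consequently $G/D-\dfrac{G(0)}{D_x(0)(x-i\nu)}$ is bounded in $L^2(-1,1)$.

At $x=0$, $S$-invariance gives $D=2i\operatorname{Im}(\psi_1\bar\chi_1)$ and $D_x=2\sigma\operatorname{Re}(\psi_1\bar\chi_1)$. Hence $|G(0)/D_x(0)|^2=1+\sigma^2\nu^2$, so this coefficient is $e^{i\gamma}+O(\nu^2)$. The region $|x|\ge1$ is covered by (9). ∎

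By (10), the bound $1/\varepsilon$ is attained whenever $|\operatorname{Re}\int Q'h|\gtrsim\varepsilon$. In the original variables the singularity forms at $x=k/2$.

The data in [7] have $\Delta=O(\varepsilon^2)$, again by (10). For them Theorem 1 gives existence up to time $c\varepsilon^{-2}$, and $O(\varepsilon)$ closeness in $L^2$ to the soliton orbit up to time $c/\varepsilon$.

**Theorem 2.** *Let $\|h\|_{L^1\cap L^2}\le\varepsilon$. The solution is global if and only if $Q+h$ lies on the real analytic hypersurface $\mathcal M=\{\Delta=0\}$. Off $\mathcal M$, statements (b) and (c) of Theorem 1 hold with no lower bound on $|\Delta|$. On $\mathcal M$,*

$$\sup_{t\in\mathbb R}\|q(t)-q_*(t)\|_{L^2+L^\infty}\lesssim\varepsilon,$$

*where $q_*=\sigma e^{i\sigma^2t+i\gamma_0}\operatorname{csch}(\sigma x-i\theta_0)$ and $|\sigma-1|+|\gamma_0|+|\theta_0-\theta|\lesssim\varepsilon$.*

**Proof.** By (10), $\Delta$ has nonzero differential at $Q$, so $\mathcal M$ is a hypersurface. By Lemmas 2 and 3, $u$ is global and (5) holds for all $t$.

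If $\Delta\ne0$, the proof of Theorem 1(b),(c) therefore applies without a time restriction. If $\Delta=0$, then $\Theta$ is the constant $\theta_0=\theta+O(\varepsilon)$, and $D$ never vanishes. The estimate follows from (9) and Lemma 3. ∎

For the last result, let $a,\tilde a$ be the scattering coefficients of $u_0$, and put

$$\Gamma=\frac1{2\pi}\max_{\lambda\in\mathbb R}|\arg(a\tilde a)(\lambda)|=O(\varepsilon^2).$$

**Theorem 3.** *Let $\|h\|_\Sigma\le\varepsilon$ and $\Delta=0$. There is a soliton $q_+=\sigma e^{i\sigma^2t+i\gamma_+}\operatorname{csch}(\sigma x-i\theta_+)$, with $|\gamma_+|+|\theta_+-\theta|\lesssim\varepsilon$, such that for $t\ge1$*

$$\|q-q_+\|_{L^\infty}\lesssim\varepsilon t^{-1/2+\Gamma},\qquad\|q-q_+\|_{L^2}\lesssim\varepsilon t^{\Gamma}.\tag{19}$$

*If $\Gamma>0$, both exponents are exact: as $t\to\infty$,*

$$\liminf t^{1/2-\Gamma}\|q-q_+\|_{L^\infty}>0,\qquad\|q(t)\|_{L^2}=t^{\Gamma+o(1)}.$$

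*The case $\Gamma>0$ holds on an open dense subset of a $\Sigma$-neighbourhood of $Q$ in $\mathcal M$.*

**Proof.** The function $\operatorname{Im}P$ is odd, so $\max(-\operatorname{Im}P)=\Gamma$. By (14), $\|u\|_\infty\lesssim\varepsilon t^{-1/2+\Gamma}$ and $\|u\|_{L^2}\lesssim\varepsilon t^\Gamma$. The function $\omega$ obeys the same bounds. From (8) and (16),

$$q-u=\frac{-2\sigma n_+\bar m_+e^p}{n_+m_+e^s-\bar n_+\bar m_+e^{-s}}+O\big(\omega+\varepsilon^2t^{-1/2}e^{-|x|/4}\big).$$

Since $|n_+\bar m_+|=|n_+m_+|$, the fraction is a soliton $q_+$ of the stated form. This proves (19).

For the lower bounds, let $x\ge1$. By (7), $\psi_2/\psi_1=w+O(e^{-\sigma x})$ and $\chi_1/\chi_2=z+O(e^{-\sigma x})$. Then (6) gives

$$q=u-2\sigma z+O(\omega^3+e^{-x/2}),\qquad q^\sharp=v+2\sigma w+O(\omega^3+e^{-x/2}).$$

Insert (15) with $2\eta_1=2\eta_2=\sigma$. The resulting factors $1-2\sigma/(\sigma\pm i\xi)$ have modulus one. Hence, for $|x|\ge1$,

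$$\big||q|-|u|\big|\lesssim e^{-|x|/2}+\mathcal E,\qquad\|\mathcal E\|_{L^2\cap L^\infty}\lesssim t^{-1+3\kappa}.$$

Suppose $\Gamma>0$, and choose $\xi_0$ with $-\operatorname{Im}P(\xi_0)=\Gamma$. Then $\xi_0\ne0$, and $W(\xi_0)\ne0$ because $P=WW^\sharp$. Evaluating (14) at $x=2t\xi_0$ gives the lower bound in $L^\infty$. Integrating over small neighbourhoods of $\xi_0$ gives $\|q\|_{L^2}\ge t^{\Gamma-o(1)}$.

The set where $\Gamma>0$ is open by continuity. Near $Q$, $\mathcal M$ is a connected analytic graph on which $\operatorname{Im}(a\tilde a)(\pi/8)$ is analytic. For density it suffices to show that this function is not identically zero.

Take $u_0=\tau e^{-(x-1)^2}$ with small real $\tau$. Then

$$a\tilde a=1+b\tilde b=1-\pi\tau^2e^{4i\lambda-2\lambda^2}+O(\tau^4),$$

which is not real at $\lambda=\pi/8$. Apply (6)–(7) with the parameters of $Q$. The resulting datum tends to $Q$ in $\Sigma$ as $\tau\to0$.

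On $\mathbb R_-$, the ratios $\chi_2/\chi_1$ and $\psi_1/\psi_2$ solve the Riccati equations of this datum with $\eta_1=\eta_2=\frac12$. They are close to $-e^{x-i\theta}$ and have modulus one at $0$. By local uniqueness, Lemma 2 returns $\Delta=0$ and the same $u_0$. ∎

In our variables, the two perturbed data in Theorem 1 of [1] are $(1+i\tau)Q$ and $Q-i\tau Q'$ with small real $\tau$. Up to a constant phase, both satisfy $q_0^\sharp=-q_0$. For any such datum $\hat w=\hat z$, so $\Delta=0$, and (11) gives $u_0^\sharp=-u_0$.

Exchanging the components in (3) then gives $\tilde a(\lambda)=a(-\lambda)$, while $S$ gives $a(-\lambda)=\overline{a(\lambda)}$ for real $\lambda$. Thus $a\tilde a>0$ and $\Gamma=0$. These solutions stay $O(\varepsilon)$-close to a soliton in $L^2$ and converge to it in $L^\infty$ at the rate $t^{-1/2}$.

## 3. The nonlocal real space-time reversed mKdV equation

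The equation

$$q_t+q_{xxx}+6q\,q(-x,-t)\,q_x=0\tag{20}$$

is the reduction $v(x,t)=u(-x,-t)$ of

$$u_t+u_{xxx}+6uvu_x=0,\qquad v_t+v_{xxx}+6uvv_x=0.\tag{21}$$

We consider real Schwartz solutions on symmetric time intervals. The energy method [21] gives local existence and uniqueness for (21), and continuation while the $W^{1,\infty}$ norm stays bounded. By uniqueness, data with $v_0(x)=u_0(-x)$ produce solutions of (20). The spatial Lax equation and (6) are unchanged, and the phase $2\lambda^2t$ becomes $4\lambda^3t$ [18].

### 3.1 One soliton solution

Keep the notation $s=\varphi_1-\varphi_2$ and $p=\varphi_1+\varphi_2$, now with $\varphi_1=\eta_1x-4\eta_1^3t$ and $\varphi_2=-\eta_2x+4\eta_2^3t$. The solitons of [3] are $\sigma e^p\operatorname{sech}s$, and

$$p=\frac\Delta\sigma s+\tau(t),\qquad\tau(t)=-8\eta_1\eta_2\Delta\,t.$$

The wave tested in [1] is the case $\Delta=0$. After scaling it is $\operatorname{sech}(x-t)$.

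### 3.2 Stability analysis

For real $q_0=\operatorname{sech}x+h$, define $\eta_1,\eta_2$ by applying Lemma 2 to $iq_0$ with $\theta=\pi/2$. Then (10) reads

$$\Delta=\int h\operatorname{sech}x\tanh x\,dx+O(\|h\|_{L^2}^2).$$

**Theorem 4.** *Let $h$ be a real Schwartz function with $\|h\|_\Sigma\le\varepsilon$.*

*(a) If $\Delta=0$, the solution of (20) is global and*

$$\sup_t\|q-\sigma\operatorname{sech}(\sigma x-\sigma^3t)\|_{L^\infty}\lesssim\varepsilon.$$

*There are constants $k_+=1+O(\varepsilon)$ and $x_+=O(\varepsilon)$ such that, for every $c_0>0$,*

$$\sup_{x\ge c_0t}\big|q-k_+\sigma\operatorname{sech}(\sigma x-\sigma^3t+x_+)\big|\to0\qquad(t\to+\infty).$$

*(b) If $\Delta\neq0$, the solution exists for $|\tau(t)|\le\log(c/\varepsilon)$, and $\|q(t)\|_{L^\infty}\asymp e^{\tau(t)}$ there. At one end of this interval its amplitude is of order $1/\varepsilon$.*

**Proof.** The Riccati solutions for $q_0$ are real, with $\hat w(0)=-1$ and $\hat z(0)=1$. By (4) they decay rapidly at $-\infty$ with all derivatives. So (11) gives a real Schwartz function $u_0$ with $\|u_0\|_\Sigma\lesssim\varepsilon$.

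Solve (21) with data $(u_0(x),u_0(-x))$. Estimates (12) and (13) hold with the phase $8\lambda^3t$ in $F,\tilde F$. They give $\|(u,v)\|_\infty\lesssim\varepsilon$ and a time-independent bound on $\|(u_x,v_x)\|_\infty$, because $\rho,\tilde\rho$ are Schwartz functions. Hence $(u,v)$ is global.

Let $N_1,N_2$ be the matrices of normalized Jost columns at $i\eta_1,-i\eta_2$. As in Lemma 3, $N_j=I+O(\varepsilon)$ for all $x,t$. At $(0,0)$, the symmetry $S$ shows that $(1,\pm1)$ are eigenvectors of both matrices. The vectors that restore $q_0$ are therefore

$$\psi=N_1(e^{\varphi_1},e^{-\varphi_1})^T,\qquad\chi=N_2(e^{\varphi_2},-e^{-\varphi_2})^T.$$

Since $e^{\pm p}\le2e^{|\tau|}\cosh s$, expansion gives

$$D=-2\cosh s\,\big(1+O(\varepsilon e^{|\tau|})\big),\qquad
\psi_1\chi_1=e^p(1+O(\varepsilon))+O(\varepsilon\cosh s+\varepsilon^2e^{-p}).$$

As long as $\varepsilon e^{|\tau|}\le c$, formula (6) thus defines a Schwartz solution with

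$$q=\sigma e^p\operatorname{sech}s\,\big(1+O(\varepsilon e^{|\tau|})\big)+O(\varepsilon).$$

This proves (b) and the first claim of (a).

For $y\ge c_0t$, the phase $\lambda y+8\lambda^3t$ has derivative at least $y$. Integration by parts gives $|F|+|\tilde F|=O(y^{-2})$ there, with constants depending on $c_0$ and $u_0$. By the proof of Lemma 3, $u$ and $v$ tend to zero uniformly on $x\ge c_0t/2$, and the right Jost columns tend to unit vectors.

By (4), $w,z\to0$ uniformly on $x\ge c_0t$. The determinants of $N_1,N_2$ are the constants $a_1=a(i\eta_1)$ and $a_2=\tilde a(-i\eta_2)$. Hence $N_1\to\operatorname{diag}(a_1,1)$ and $N_2\to\operatorname{diag}(1,a_2)$ in this region.

When $\Delta=0$ we have $p=0$, so $q-2\sigma a_1/(a_1a_2e^s+e^{-s})\to0$ there. This is the second claim of (a), with $k_+=\sqrt{a_1/a_2}$ and $x_+=\frac12\log(a_1a_2)$. ∎

## 4. Conclusion

The soliton of the space shifted nonlocal NLS equation is stable exactly on a hypersurface of localized data. Off it, the imaginary shift $\Theta$ of the profile drifts until a pole reaches the real axis, and the solution blows up at the times (18). On it, weighted perturbations decay uniformly, but the $L^2$ norm of the solution is generically unbounded. For the nonlocal mKdV equation the same hypersurface condition separates stability from exponential change of amplitude.

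Several questions remain open. We do not classify merely square integrable perturbations with $|\Delta|\lesssim\varepsilon^4$ beyond time $c\varepsilon^{-4}$, and we do not follow the mKdV solution after its amplitude reaches order $1/\varepsilon$. The other two waves in [1] are not treated. The reverse-time Hirota wave used there contains the factor $\operatorname{sech}(\mu(x-i\delta\mu^2t))$, so for $\delta\ne0$ it is itself singular at $x=0$, $t=\pi/(2\delta\mu^3)$. The fourth-order wave is periodic in space and needs a different analysis.
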